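\documentclass[journal]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{coro}{Corollary}
\newcommand{\ns}[1]{\|#1\|_{*}}
\begin{document}

\title{A Short Performance Analysis of Lattice-based Robust Distributed Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Elzouki, Dumitrescu and Chen on the high resolution performance of their lattice-based robust distributed source code. The code and all the conclusions of the theorem are unchanged. We expand the input into digits along the chain of nested lattices and observe that the side error is, to first order, a multiple of one digit. A single lemma, which shows that the digits are asymptotically uniform and evaluates the entropy of a side description, then supplies every asymptotic formula. As a consequence we recover the fact that, for identical sources, the code approaches the limit of quadratic multiple description coding.
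\end{abstract}

\section{Introduction}

In distributed source coding, encoders that cannot communicate describe correlated sources to a common decoder. The foundations of the subject were laid by Slepian and Wolf \cite{SW}, Wyner and Ziv \cite{WZ}, and Berger \cite{Berger} and Tung \cite{Tung}. When a link may fail, each description should also be useful by itself. This requirement leads to robust distributed source coding (RDSC), studied by Ishwar {\it et al.} \cite{Ishwar} and by Chen and Berger \cite{CB}. For identical sources, RDSC reduces to multiple description coding (MDC) \cite{Ozarow,EGC}.

Elzouki, Dumitrescu and Chen \cite{EDC} built an RDSC scheme from nested lattices, drawing on the multiple description quantizers of Vaishampayan {\it et al.} \cite{VSS} and Huang and Wu \cite{HW}. A version for three sources appeared in \cite{DEC}. The main theorem of \cite{EDC}, numbered 2 there, evaluates the distortions and the sum-rate at high resolution. Its proof, the only one known to us, uses eight lemmas and a proposition and fills four appendices. It splits the second moment of a side quantizer cell into five terms, which are estimated separately, and it approximates the source density on three different partitions. It also imports a theorem of Csisz\'ar \cite{Csiszar} and a lemma of Linder and Zeger \cite{LZe}.

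We prove the same theorem, for the same code, from one lemma and one proposition. The input is written as a sum of digits, one for each step of the lattice chain. The leading part of the side error, the overhead flag, the refinement index and the central quantization error each depend on a single digit. Once the digits are known to be nearly uniform, these four quantities are evaluated in a few lines each, and no second moment of a side cell is computed. The decoder is analyzed in the norm whose unit ball is a Voronoi cell. In this norm the triangle inequality replaces the arguments of \cite{EDC} about adjacent cells. Besides the Slepian-Wolf theorem, which is part of the code, the proof uses only Scheff\'e's and Fatou's lemmas, Jensen's and Fano's inequalities, and Riemann sums.

Several ingredients come from earlier work. The code, including its decoding rules, is due to \cite{EDC}. Combining cell averages of a density with Scheff\'e's lemma is a device of \cite{LZe}, also used in \cite{EDC}. The entropy limit in our lemma goes back to R\'enyi \cite{Renyi} and Csisz\'ar \cite{Csiszar}. We prove the case we need by a semicontinuity argument of the kind used by Linder and Zamir \cite{LZa} and Koch \cite{Koch}. Coset expansions and the uniformity of lattice quantization errors are classical \cite{ZamirBook,ZF,BW}. Our contribution is the reduction of the whole analysis to the distribution of the digits.

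Section \ref{sec:form} describes the problem and Section \ref{sec:def} fixes the lattice notation. The results are stated in Section \ref{sec:main} and the code is specified in Section \ref{sec:code}. Section \ref{sec:concl} is the conclusion. The proof of the main theorem is given in the two appendices.

\section{Problem Formulation}
\label{sec:form}

A memoryless source emits independent copies of a pair $(X_1,X_2)$ of real random variables. For $i=1,2$, encoder $i$ observes the copies of $X_i$, and side decoder $i$ estimates them from the message of this encoder alone. A central decoder estimates both sources from both messages. Distortion is the mean squared error per sample.

We assume that each $X_i$ has a continuous probability density function (pdf), finite differential entropy $h(X_i)$ and $\mathbb{E}|X_i|<\infty$. All of this is assumed in \cite{EDC}, where the sources have mean zero. The dependence between $X_1$ and $X_2$ is arbitrary.

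When $X_1=X_2=X$, let $R_{MD}(d_s,d_c)$ be the least sum-rate compatible with side distortions $d_s$ and central distortion $d_c$. If $X$ has finite variance, then \cite{Zamir99}
\begin{equation}
\label{eq:RMD}
R_{MD}=2h(X)-\tfrac12\log_2\bigl(4(2\pi e)^2d_sd_c\bigr)+o(1)
\end{equation}
as $d_s\to0$ and $d_c/d_s\to0$. This fact is not used for the main theorem.

\section{Lattice Definitions and Notations}
\label{sec:def}

We write $\|\cdot\|$ for the Euclidean norm on $\mathbb{R}^n$ and $\nu(\cdot)$ for volume. For a lattice $\Lambda\subset\mathbb{R}^n$, let $Q_\Lambda$ be the nearest-neighbor quantizer, with ties resolved so that $Q_\Lambda(x+\lambda)=Q_\Lambda(x)+\lambda$ for all $\lambda\in\Lambda$. Put $x\bmod\Lambda\triangleq x-Q_\Lambda(x)$.

The Voronoi cell is $V_\Lambda\triangleq Q_\Lambda^{-1}(0)$. Its closure $\overline{V}_\Lambda$ is a convex polytope, symmetric about the origin, whose interior lies in $V_\Lambda$. The inscribed and covering radii $r_\Lambda$ and $\bar r_\Lambda$ are the radii of the largest ball inside $\overline{V}_\Lambda$ and of the smallest ball containing it, both centered at the origin. Every measurable set whose translates by $\Lambda$ partition $\mathbb{R}^n$ has volume $\nu_\Lambda\triangleq\nu(V_\Lambda)$. The normalized second moment
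\begin{equation*}
G_\Lambda\triangleq\frac{1}{n\nu_\Lambda^{1+2/n}}\int_{V_\Lambda}\|x\|^2dx
\end{equation*}
does not change when $\Lambda$ is scaled.

If $\Lambda'$ is a sublattice of $\Lambda$, each point of $\Lambda$ is uniquely the sum of a point of $\Lambda'$ and a point of $\Lambda\cap V_{\Lambda'}$. The latter set has $\nu_{\Lambda'}/\nu_\Lambda$ elements.

\section{Main Results}
\label{sec:main}

The lattice robust distributed source code (LRDSC) of \cite{EDC} is described in the next section. Its parameters are a number $r_0>0$, an even positive integer $\mu$, and the lattices
\begin{equation*}
\Lambda_c\supset\Lambda_{in}\supset\Lambda_{s/2}\triangleq\tfrac{\mu}{2}\Lambda_{in}\supset\Lambda_s\triangleq\mu\Lambda_{in}
\end{equation*}
in $\mathbb{R}^n$. We abbreviate $Q_{\Lambda_c}$ to $Q_c$, $\nu_{\Lambda_s}$ to $\nu_s$, and so on. The parameters must satisfy
\begin{equation}
\label{eq:r0}
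r_0+2\bar r_c\le r_{in}.
\end{equation}
Let $K\triangleq\nu_{in}/\nu_c$ and $M\triangleq\nu_s/\nu_{in}=\mu^n$. For blocks $X_1^n,X_2^n$ of $n$ source samples, put
\begin{align*}
\mathcal{P}(r_0)&\triangleq\mathbb{P}\bigl[\|X_2^n-X_1^n\|\ge r_0\bigr],\\
U_i&\triangleq Q_c(X_i^n)\bmod\Lambda_{in}.
\end{align*}
The sum-rate is denoted by $R$, and the side and central distortions of source $i$ by $d_{s,i}$ and $d_{c,i}$.

A {\it family} of LRDSCs has $\Lambda_c=\theta\Lambda_{c,0}$ and $\Lambda_{in}=\theta\Lambda_{in,0}$, where the lattices $\Lambda_{in,0}\subset\Lambda_{c,0}$ are fixed and $\theta>0$. Thus $K$ is constant and $(M\nu_s)^{1/n}=\mu^2\theta\,\nu_{in,0}^{1/n}$. Unless stated otherwise, limits refer to the regime $M\to\infty$, $M\nu_s\to0$, that is,
\begin{equation}
\label{eq:lim}
\mu\to\infty,\qquad \mu^2\theta\to0.
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{EDC}}]
\label{th:main}
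Fix $n$ and a family of LRDSCs, and let $\kappa_0\triangleq4\bar r_{in,0}\,\nu_{in,0}^{-1/n}$. Under (\ref{eq:lim}), for $i=1,2$,
\begin{align}
d_{s,i}&=\tfrac14G_{s/2}(M\nu_s)^{2/n}(1+o(1)),\label{eq:ds}\\
d_{c,i}&\ge G_c\nu_c^{2/n}(1+o(1)),\label{eq:dclow}\\
d_{c,i}&\le\frac{\kappa_0^2}{n}\mathcal{P}(r_0)(M\nu_s)^{2/n}+G_c\nu_c^{2/n}(1+o(1)),\label{eq:dcup}\\
R&=h(X_1)+h(X_2)-\frac2n\log_2\frac{\nu_s}{K^{1/2}}\nonumber\\
&\quad+\frac1nH(U_2|U_1)+o(1).\label{eq:R}
\end{align}
Moreover, $H(U_2|U_1)\le\log_2K$ and, when $r_0\le r_c$,
\begin{align}
H(U_2|U_1)&\le1+\Bigl(1-\Bigl(1-\frac{r_0}{r_c}\Bigr)^n+\mathcal{P}(r_0)\Bigr)\log_2K\nonumber\\
&\quad+o(1).\label{eq:H}
\end{align}
All the $o(1)$ terms tend to $0$ uniformly over the joint distributions of $(X_1,X_2)$ with the given marginals.
\end{theorem}

\begin{remark}
The value of $\kappa_0$ is not specified in \cite{EDC}. The argument there gives four times the value above.
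\end{remark}

The two consequences drawn in \cite{EDC} follow quickly. In the first, the joint distribution may vary with the code.

\begin{coro}
\label{coro}
Let $X_1$ and $X_2$ have the same fixed pdf as $X$, and let $M^{4/n}\mathcal{P}(r_0)\to0$. Then $d_{c,i}=G_c\nu_c^{2/n}(1+o(1))$ and
\begin{equation}
\label{eq:Rcoro}
R=2h(X)+\frac12\log_2\frac{G_cG_{s/2}}{4d_{s,i}d_{c,i}}+\frac{H(U_2|U_1)}{n}+o(1).
\end{equation}
If also $r_0/r_c\to0$, then $H(U_2|U_1)\to0$.
\end{coro}

For $X_1=X_2=X$, let $R_L(d_s,d_c)$ be the infimum of $R$ over the LRDSCs of all dimensions with $d_{s,i}\le d_s$ and $d_{c,i}\le d_c$ for $i=1,2$.

\begin{theorem}[{cf. \cite[Theorem 3]{EDC}}]
\label{th:MD}
If $X$ has finite variance, then $R_L(d_s,d_c)-R_{MD}(d_s,d_c)\to0$ as $d_s\to0$ and $d_c/d_s\to0$.
\end{theorem}
\begin{IEEEproof}
Clearly $R_L\ge R_{MD}$. Fix $0<\eta<1$, a lattice $\Lambda$ and an integer $k>2\bar r_\Lambda/r_\Lambda$. Take $\Lambda_{c,0}=\Lambda$, $\Lambda_{in,0}=k\Lambda$ and any $r_0$ allowed by (\ref{eq:r0}). Choose $\theta$ so that $G_\Lambda\nu_c^{2/n}=(1-\eta)d_c$, and let $\mu$ be the largest even integer with $k^2\mu^4\le4d_s/d_c$. Then (\ref{eq:lim}) holds and $\mathcal{P}(r_0)=H(U_2|U_1)=0$. By Theorem \ref{th:main}, both $d_{s,i}/d_s$ and $d_{c,i}/d_c$ tend to $1-\eta$, so the constraints are eventually met. By (\ref{eq:RMD}) and (\ref{eq:Rcoro}),
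\begin{equation*}
R-R_{MD}(d_s,d_c)\to\log_2\frac{2\pi eG_\Lambda}{1-\eta}.
\end{equation*}
This limit can be made arbitrarily small, since the infimum of $G_\Lambda$ over lattices of all dimensions is $1/(2\pi e)$ \cite{ZF}.
\end{IEEEproof}

\section{Operation of the LRDSC Scheme}
\label{sec:code}

\subsection{Preliminaries}

Put $\gamma\triangleq1-3\bar r_{in}/r_{s/2}=1-6\bar r_{in}/(\mu r_{in})$. Under (\ref{eq:lim}) we have $\gamma\to1$, so we assume from now on that $\gamma>0$. Since $\gamma\le1-6/\mu$ and $\mu$ is even, this gives $\mu\ge8$.

Given $x\in\mathbb{R}^n$, let
\begin{equation*}
\lambda\triangleq Q_{in}(Q_c(x)),\qquad t\triangleq Q_{s/2}(\lambda),\qquad s\triangleq Q_s(t),
\end{equation*}
and define the {\it digits} of $x$ as the successive remainders
\begin{align*}
z&\triangleq x-Q_c(x)\in V_c,\\
u&\triangleq Q_c(x)-\lambda\in\mathcal{U}\triangleq\Lambda_c\cap V_{in},\\
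e&\triangleq\lambda-t\in\mathcal{E}\triangleq\Lambda_{in}\cap V_{s/2},\\
\tau&\triangleq t-s\in\mathcal{T}\triangleq\Lambda_{s/2}\cap V_s.
\end{align*}
Then
\begin{equation}
\label{eq:digits}
x=s+\tau+e+u+z,
\end{equation}
and this is the only representation of $x$ with summands in $\Lambda_s$, $\mathcal{T}$, $\mathcal{E}$, $\mathcal{U}$ and $V_c$. In particular, a shift of $x$ by a point of $\Lambda_s$ leaves the digits unchanged. Note that $|\mathcal{U}|=K$ and $|\mathcal{T}|=2^n$.

Let $\ns{\cdot}$ be the norm with unit ball $\overline{V}_{in}$. Then
\begin{equation*}
r_{in}\ns{x}\le\|x\|\le\bar r_{in}\ns{x}.
\end{equation*}
For $\Lambda=a\Lambda_{in}$ with $a>0$, the set $\overline{V}_\Lambda$ is the ball of radius $a$ in this norm. Hence $\ns{x\bmod\Lambda}\le a$, and
\begin{equation}
\label{eq:round}
p\in\Lambda,\quad\ns{x-p}<a\quad\Longrightarrow\quad Q_\Lambda(x)=p.
\end{equation}
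Using (\ref{eq:r0}) for $z$, we get
\begin{equation}
\label{eq:sizes}
\ns{z}\le1,\quad\ns{u}\le1,\quad\ns{e}\le\mu/2,\quad\ns{\tau}\le\mu.
\end{equation}

\subsection{LRDSC Operation}

A subscript $i$ marks the quantities derived from the input $x_i\in\mathbb{R}^n$ of encoder $i$. Capital letters denote the corresponding random variables when the input is $X_i^n$. Let $\epsilon_1\triangleq1$ and $\epsilon_2\triangleq-1$.

\noindent{\bf Encoder.} Encoder $i$ computes the label
\begin{equation}
\label{eq:label}
y_i\triangleq t_i+\epsilon_i(\mu e_i-\tau_i).
\end{equation}
Thus $y_1=s_1+\mu e_1$ and $y_2=s_2+2\tau_2-\mu e_2$, and both lie in $\Lambda_s$. It also sets a flag $b_i$, equal to $0$ if $e_i\in\gamma V_{s/2}$ and to $1$ otherwise. It sends $y_i$, $b_i$ and $u_i$, together with $\tau_i$ when $b_i=1$.

Over $m$ successive blocks, $y_i$ and $b_i$ are entropy coded, $\tau_i$ is sent with $n$ bits, and $(u_1,u_2)$ is Slepian-Wolf coded. Rate and distortions are taken in the limit $m\to\infty$. In this limit the Slepian-Wolf error probability vanishes \cite{SW}, and
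\begin{align}
nR&=\sum_{i=1}^2\bigl(H(Y_i)+H(B_i)+n\mathbb{P}[B_i=1]\bigr)\nonumber\\
&\quad+H(U_1)+H(U_2|U_1).\label{eq:rate}
\end{align}

\noindent{\bf Decoder.} Side decoder $i$ outputs $y_i$. By (\ref{eq:digits}) and (\ref{eq:label}), its error is $x_i-y_i=-\epsilon_i\mu e_i+(\epsilon_i\tau_i+e_i+u_i+z_i)$. So (\ref{eq:sizes}) gives
\begin{align}
\ns{x_i-y_i+\epsilon_i\mu e_i}&\le2\mu,\label{eq:key}\\
\ns{x_i-y_i}&\le\mu^2/2+2\mu\le\mu^2.\label{eq:side}
\end{align}

The central decoder tests whether\footnote{The threshold is printed as $(8+c)\bar r_s+3\bar r_{in}$ in the arXiv version of \cite{EDC}. The proofs there use $c=\mu$.}
\begin{equation}
\label{eq:test}
\|y_1-y_2\|\le(8+\mu)\bar r_s+3\bar r_{in}=(\mu^2+8\mu+3)\bar r_{in}.
\end{equation}
If the test fails, it outputs $\hat x_i\triangleq y_i$. Otherwise it computes
\begin{equation*}
\tilde\lambda\triangleq Q_{in}(u_1-u_2),\qquad\tilde t\triangleq\tfrac12(y_1+y_2+\mu\tilde\lambda),
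\end{equation*}
and forms estimates $(\tilde t_i,\tilde\tau_i)$ of $(t_i,\tau_i)$ as follows.
\begin{itemize}
\item[1)] If $b_1b_2=0$, or if $b_1=b_2=1$ and $\tau_1=\tau_2$, then $\tilde t_i\triangleq\tilde t$ and $\tilde\tau_i\triangleq\tilde t\bmod\Lambda_s$.
\item[2)] Otherwise $\tilde\tau_i\triangleq\tau_i$ and, with $\sigma\triangleq(\tau_2-\tau_1)/2$,
\begin{gather*}
v\triangleq\tilde t-\tau_2-\mu\sigma,\qquad w\triangleq v-Q_s(v+\sigma),\\
\tilde t_i\triangleq\tau_i+v-(\mu+\epsilon_i)w.
\end{gather*}
\end{itemize}
It then solves (\ref{eq:label}) for $e_i$, using these estimates, and outputs
\begin{equation}
\label{eq:out}
\hat x_i\triangleq u_i+\tilde t_i+\frac1\mu\bigl(\tilde\tau_i+\epsilon_i(y_i-\tilde t_i)\bigr).
\end{equation}

\begin{remark}
This is the code of \cite[Sec.~VI]{EDC} in different notation. Our $y_i$, $\tilde t$, $v$ and $w$ are called $\beta_i(\lambda_i)$, $\tilde\lambda_{s/2}$, $\tilde v$ and $\tilde w$ there. Case 1) merges the first two cases of that paper. In case 2), $\tilde t_1-\tau_1$ and $\tilde t_2-\tau_2$ are its $\tilde\lambda_s$ and $\tilde\lambda'_s$. We omit its reduction of $v$ modulo $\Lambda_s$, which has no effect on $w$.
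\end{remark}

\begin{proposition}
\label{prop}
The following hold for $i=1,2$.
\begin{itemize}
\item[(a)] If $\|x_1-x_2\|<r_0$ and $u_1,u_2$ are decoded correctly, then $\hat x_i=Q_c(x_i)$.
\item[(b)] For all inputs, and whichever elements of $\mathcal{U}$ the Slepian-Wolf decoder returns, $\hat x_i\in\Lambda_c$ and $\|x_i-\hat x_i\|\le4\mu^2\bar r_{in}$.
\end{itemize}
\end{proposition}

\section{Conclusion}
\label{sec:concl}

We have derived the high resolution performance of the LRDSC from the expansion (\ref{eq:digits}). The digit $e$ governs the side distortion and the overhead, the digit $u$ the refinement rate, and the digit $z$ the central distortion. All that is needed about the side cells is that they are small and tile space under $\Lambda_s$. This explains why their complicated shape need not be studied.

\appendices

\section{Proof of Proposition \ref{prop}}

\begin{IEEEproof}[Proof of (a)]
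We have $\ns{x_1-x_2}<1$, so (\ref{eq:side}) gives $\ns{y_1-y_2}\le\mu^2+4\mu+1$ and the test (\ref{eq:test}) is passed. Next, as in \cite{EDC}, the vector
\begin{equation*}
(u_1-u_2)-(\lambda_2-\lambda_1)=Q_c(x_1)-Q_c(x_2)
\end{equation*}
has length less than $r_0+2\bar r_c\le r_{in}$. Hence $\tilde\lambda=\lambda_2-\lambda_1$ by (\ref{eq:round}), and $\ns{\tilde\lambda}<3$ by (\ref{eq:sizes}).

Put $\delta\triangleq(t_2-t_1)/2$. From $2\delta=\tilde\lambda+e_1-e_2$ and (\ref{eq:label}) we get
\begin{gather}
\ns{\delta}<(3+\mu)/2<\mu,\label{eq:delta}\\
\tilde t=\tfrac12(s_1+s_2)+\tau_2+\mu\delta.\label{eq:mid}
\end{gather}
It suffices to show that $(\tilde t_i,\tilde\tau_i)=(t_i,\tau_i)$, because (\ref{eq:out}) then reads $\hat x_i=u_i+t_i+e_i=Q_c(x_i)$.

In case 1) we claim that $\delta=0$. If $b_j=0$, then $\ns{e_j}\le\gamma\mu/2\le\mu/2-3$. So $\ns{\lambda_{3-j}-t_j}<\mu/2$, and $t_{3-j}=t_j$ by (\ref{eq:round}). If $\tau_1=\tau_2$, then $2\delta\in\Lambda_s$. By (\ref{eq:round}) and (\ref{eq:delta}), $Q_s(\delta)$ equals both $0$ and $2\delta$. This proves the claim. Thus $s_1=s_2$ and (\ref{eq:mid}) gives $\tilde t=t_1=t_2$, as required.

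In case 2) let $w'\triangleq(s_2-s_1)/2=\delta-\sigma$. By (\ref{eq:mid}),
\begin{equation*}
v=s_1+(\mu+1)w',\qquad v+\sigma=(s_1+\mu w')+\delta.
\end{equation*}
Since $\mu$ is even, $s_1+\mu w'\in\Lambda_s$. By (\ref{eq:round}) and (\ref{eq:delta}), this point is $Q_s(v+\sigma)$. Hence $w=w'$ and $\tilde t_i=\tau_i+s_i=t_i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of (b)]
If the test fails, the claim follows from $y_i\in\Lambda_s$ and (\ref{eq:side}). Suppose that it is passed, and let $u_1,u_2\in\mathcal{U}$ now denote the decoded values.

We have $\tilde t,\tilde\tau_i\in\Lambda_{s/2}$ and $\tilde t_i-\tilde\tau_i\in\Lambda_s$. In case 2) the last relation holds because $v\in\Lambda_{s/2}$, $w\in v+\Lambda_s$ and $\mu+\epsilon_i$ is odd. As $2\tilde\tau_i\in\Lambda_s$, the term in parentheses in (\ref{eq:out}) lies in $\Lambda_s=\mu\Lambda_{in}$. Therefore $\hat x_i\in\Lambda_c$.

Since $\ns{\tilde\lambda}\le3$, the test gives
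\begin{equation*}
\|\tilde t-y_i\|\le\tfrac12(\mu^2+11\mu+3)\bar r_{in}.
\end{equation*}
The difference $\tilde t_i-\tilde t$ is $0$ in case 1), and in case 2) it is $-\sigma-(\mu+\epsilon_i)\bigl((v+\sigma)\bmod\Lambda_s\bigr)$. So $\ns{\tilde t_i-\tilde t}\le\mu^2+2\mu$. As $\mu\ge8$, these bounds add up to $\|\tilde t_i-y_i\|\le\frac52\mu^2\bar r_{in}$. By (\ref{eq:out}),
\begin{equation*}
\hat x_i-y_i=u_i+\tilde\tau_i/\mu+(1-\epsilon_i/\mu)(\tilde t_i-y_i),
\end{equation*}
whose length is at most $(2+\frac{45}{16}\mu^2)\bar r_{in}\le3\mu^2\bar r_{in}$. Adding (\ref{eq:side}) finishes the proof.
\end{IEEEproof}

\section{Proof of Results in Section \ref{sec:main}}

The source densities enter only through the following lemma, which concerns one source at a time.

\begin{lemma}
\label{lemma}
Under (\ref{eq:lim}), for $i=1,2$,
\begin{itemize}
\item[(a)] the total variation distance between the distribution of $(E_i,U_i,Z_i)$ and the uniform distribution on $\mathcal{E}\times\mathcal{U}\times V_c$ tends to $0$;
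\item[(b)] $H(Y_i)+\log_2\nu_s\to nh(X_i)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Let $f$ be the pdf of $X_i^n$ and let $\phi$ be the map $x_i\mapsto y_i$. Then $\phi(x+p)=\phi(x)+p$ for $p\in\Lambda_s$. So the cells $\phi^{-1}(y)$, $y\in\Lambda_s$, are the translates by $\Lambda_s$ of one set, and each has volume $\nu_s$. By (\ref{eq:side}), their diameter is at most $2\mu^2\bar r_{in}$, which tends to $0$. Let
\begin{equation*}
g(x)\triangleq\mathbb{P}[Y_i=\phi(x)]/\nu_s
\end{equation*}
be the average of $f$ over the cell containing $x$. Since $f$ is continuous, $g\to f$ pointwise. Both are pdfs, so $\int|f-g|\to0$ by Scheff\'e's lemma.

(a) For every $x$, the set $x+\Lambda_s$ meets each cell exactly once. Hence
\begin{equation*}
\sum_{p\in\Lambda_s}g(x+p)=1/\nu_s.
\end{equation*}
Fix $\tau$, $e$, $u$ and a measurable set $A\subset V_c$. By (\ref{eq:digits}), the points with these three digits and with $z\in A$ form the disjoint union of the sets $p+\tau+e+u+A$, $p\in\Lambda_s$. The integral of $g$ over this union is therefore $\nu(A)/\nu_s$. Thus the digits are exactly uniform under $g$. Their distribution under $f$ is within $\frac12\int|f-g|$ of uniform.

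(b) Jensen's inequality on each cell gives $\int g\ln g\le\int f\ln f$. For the other direction, note that $a\ln a+a\|x\|\ge-\exp(-\|x\|)$ for all $a\ge0$. This lower bound is integrable, so Fatou's lemma gives
\begin{equation*}
\liminf\int\bigl(g\ln g+g\|x\|\bigr)dx\ge\int\bigl(f\ln f+f\|x\|\bigr)dx.
\end{equation*}
The pdfs $f$ and $g$ give each cell the same mass, and the diameter of the cells tends to $0$. So $\int g\|x\|dx\to\int f\|x\|dx<\infty$. It follows that $\int g\ln g\to\int f\ln f$. This is (b), since $-\int g\log_2g=H(Y_i)+\log_2\nu_s$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
{\it Side distortion.} Let $V_0\triangleq\overline{V}_{in,0}$ and $W_i\triangleq2E_i/(\mu\theta)$. The values of $W_i$ are the points of the grid $(2/\mu)\Lambda_{in,0}$ in the interior of $V_0$, together with some on its boundary. By Lemma \ref{lemma}(a) and the convergence of Riemann sums,
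\begin{equation}
\label{eq:riemann}
\mathbb{E}[\psi(W_i)]\to\frac{1}{\nu_{in,0}}\int_{V_0}\psi(x)dx
\end{equation}
for every bounded Riemann integrable function $\psi$ on $V_0$. By (\ref{eq:key}), the vector $(X_i^n-Y_i)/(\mu^2\theta)$ is within distance $2\bar r_{in,0}/\mu$ of the bounded vector $-\epsilon_iW_i/2$. Taking $\psi(x)=\|x\|^2$, we obtain
\begin{equation*}
\frac{d_{s,i}}{(\mu^2\theta)^2}\to\frac{1}{4n\nu_{in,0}}\int_{V_0}\|x\|^2dx=\tfrac14G_{s/2}\,\nu_{in,0}^{2/n},
\end{equation*}
which is (\ref{eq:ds}).

{\it Central distortion.} Since $\|Z_i\|/\theta$ is bounded, Lemma \ref{lemma}(a) gives $\frac1n\mathbb{E}\|Z_i\|^2=G_c\nu_c^{2/n}(1+o(1))$. By Proposition \ref{prop}(b), the central error has length at least $\|Z_i\|$, because $\hat x_i\in\Lambda_c$. This proves (\ref{eq:dclow}). By Proposition \ref{prop}(a), the error equals $Z_i$ outside an event whose probability is at most $\mathcal{P}(r_0)$ in the limit $m\to\infty$. On that event its length is at most $4\mu^2\bar r_{in}=\kappa_0(M\nu_s)^{1/n}$. This proves (\ref{eq:dcup}).

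{\it Sum-rate.} Fix $0<a<1$. Eventually $\gamma>a$, and then $W_i\in aV_0$ implies $B_i=0$. Applying (\ref{eq:riemann}) to the indicator of $aV_0$ gives $\limsup\mathbb{P}[B_i=1]\le1-a^n$. Since $a$ is arbitrary, $\mathbb{P}[B_i=1]\to0$, and so $H(B_i)\to0$. Since $K$ is fixed, Lemma \ref{lemma}(a) gives $H(U_1)\to\log_2K$. Substituting these limits and Lemma \ref{lemma}(b) in (\ref{eq:rate}) yields (\ref{eq:R}).

{\it Conditional entropy.} The bound $H(U_2|U_1)\le\log_2K$ holds because $|\mathcal{U}|=K$. Let $\alpha\triangleq r_0/r_c\le1$, and suppose that $z_1\in(1-\alpha)\overline{V}_c$ and $\|x_2-x_1\|<r_0$. Then $x_2-x_1$ is interior to $\alpha\overline{V}_c$. By convexity, $x_2-Q_c(x_1)=z_1+(x_2-x_1)$ is interior to $\overline{V}_c$. So $Q_c(x_2)=Q_c(x_1)$ and $u_2=u_1$. Lemma \ref{lemma}(a) now gives
\begin{equation}
\label{eq:neq}
\mathbb{P}[U_1\ne U_2]\le\mathcal{P}(r_0)+1-(1-\alpha)^n+o(1),
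\end{equation}
uniformly in $\alpha$. Fano's inequality $H(U_2|U_1)\le1+\mathbb{P}[U_1\ne U_2]\log_2K$ yields (\ref{eq:H}).

Each $o(1)$ term above was bounded using only the code and the distribution of $X_1^n$ or of $X_2^n$. This gives the last assertion of the theorem.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{coro}]
Since $M\nu_s=M^2K\nu_c$, the first term in (\ref{eq:dcup}) is $o(\nu_c^{2/n})$, which gives the formula for $d_{c,i}$. Then
\begin{equation*}
4d_{s,i}d_{c,i}=G_cG_{s/2}(\nu_s^2/K)^{2/n}(1+o(1)),
\end{equation*}
and (\ref{eq:R}) becomes (\ref{eq:Rcoro}). If $r_0/r_c\to0$, then $\mathbb{P}[U_1\ne U_2]\to0$ by (\ref{eq:neq}). As $K$ is fixed, Fano's inequality gives $H(U_2|U_1)\to0$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{SW} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' {\it IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.

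\bibitem{WZ} A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' {\it IEEE Trans. Inf. Theory}, vol.~22, no.~1, pp.~1--10, 1976.

\bibitem{Berger} T.~Berger, ``Multiterminal source coding,'' in {\it The Information Theory Approach to Communications}, G.~Longo, Ed. Springer, 1978.

\bibitem{Tung} S.-Y. Tung, ``Multiterminal source coding,'' Ph.D. dissertation, Cornell University, 1978.

\bibitem{Ishwar} P.~Ishwar, R.~Puri, K.~Ramchandran, and S.~S. Pradhan, ``On rate-constrained distributed estimation in unreliable sensor networks,'' {\it IEEE J. Sel. Areas Commun.}, vol.~23, no.~4, pp.~765--775, 2005.

\bibitem{CB} J.~Chen and T.~Berger, ``Robust distributed source coding,'' {\it IEEE Trans. Inf. Theory}, vol.~54, no.~8, pp.~3385--3398, 2008.

\bibitem{Ozarow} L.~Ozarow, ``On a source-coding problem with two channels and three receivers,'' {\it Bell Syst. Tech. J.}, vol.~59, no.~10, pp.~1909--1921, 1980.

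\bibitem{EGC} A.~El Gamal and T.~M. Cover, ``Achievable rates for multiple descriptions,'' {\it IEEE Trans. Inf. Theory}, vol.~28, no.~6, pp.~851--857, 1982.

\bibitem{EDC} D.~Elzouki, S.~Dumitrescu, and J.~Chen, ``Lattice-based robust distributed source coding,'' {\it IEEE Trans. Inf. Theory}, vol.~65, no.~3, pp.~1764--1781, 2019. Numbering refers to arXiv:1810.01567.

\bibitem{VSS} V.~A. Vaishampayan, N.~J.~A. Sloane, and S.~D. Servetto, ``Multiple-description vector quantization with lattice codebooks: Design and analysis,'' {\it IEEE Trans. Inf. Theory}, vol.~47, no.~5, pp.~1718--1734, 2001.

\bibitem{HW} X.~Huang and X.~Wu, ``Optimal design of multiple description lattice vector quantizers,'' arXiv:cs/0609123, 2006.

\bibitem{DEC} S.~Dumitrescu, D.~Elzouki, and J.~Chen, ``Lattice-based robust distributed source coding for three correlated sources,'' {\it IEEE Trans. Commun.}, vol.~68, no.~7, pp.~4089--4103, 2020.

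\bibitem{Csiszar} I.~Csisz\'ar, ``Generalized entropy and quantization problems,'' in {\it Trans. 6th Prague Conf. Information Theory, Statistical Decision Functions, Random Processes}, 1973.

\bibitem{LZe} T.~Linder and K.~Zeger, ``Asymptotic entropy-constrained performance of tessellating and universal randomized lattice quantization,'' {\it IEEE Trans. Inf. Theory}, vol.~40, no.~2, pp.~575--579, 1994.

\bibitem{Renyi} A.~R\'enyi, ``On the dimension and entropy of probability distributions,'' {\it Acta Math. Acad. Sci. Hungar.}, vol.~10, pp.~193--215, 1959.

\bibitem{LZa} T.~Linder and R.~Zamir, ``On the asymptotic tightness of the Shannon lower bound,'' {\it IEEE Trans. Inf. Theory}, vol.~40, no.~6, pp.~2026--2031, 1994.

\bibitem{Koch} T.~Koch, ``The Shannon lower bound is asymptotically tight,'' arXiv:1504.08245, 2015.

\bibitem{ZamirBook} R.~Zamir, {\it Lattice Coding for Signals and Networks}. Cambridge University Press, 2014.

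\bibitem{ZF} R.~Zamir and M.~Feder, ``On lattice quantization noise,'' {\it IEEE Trans. Inf. Theory}, vol.~42, no.~4, pp.~1152--1159, 1996.

\bibitem{BW} S.~Borodachov and Y.~Wang, ``Lattice quantization error for redundant representations,'' {\it Appl. Comput. Harmon. Anal.}, vol.~27, 2009.

\bibitem{Zamir99} R.~Zamir, ``Gaussian codes and Shannon bounds for multiple descriptions,'' {\it IEEE Trans. Inf. Theory}, vol.~45, no.~7, pp.~2629--2636, 1999.

\end{thebibliography}

\end{document}
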